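\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof that Day's Theorem is sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Day proved that a variety with J\'onsson terms $t_0,\dots,t_n$ has Day
terms $u_0,\dots,u_{2n-1}$. P.~Lipparini showed that for $n$ even this
bound cannot be lowered, not even for locally finite varieties. We give a
short and direct proof of Lipparini's result. It uses two-element algebras
defined by a single linear inequality, together with one ternary relation.

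The same argument applies to alvin and to directed terms. Adding some
three-element algebras, we also settle the case when $n\geq 3$ is odd: the
best bound is then $2n-2$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Many properties of the congruences of the algebras in a variety are
governed by the existence of terms satisfying suitable equations, that is,
by \emph{Maltsev conditions}. This is so for congruence distributivity, by
J\'onsson \cite{J}, and for congruence modularity, by Day \cite{D}. Each of
these two conditions asks for a finite sequence of terms, without
prescribing its length. Distributive lattices are modular, so a sequence of
the first kind always yields a sequence of the second kind, and one may ask
how long the latter has to be.

\subsection*{From J\'onsson terms to Day terms}
A variety is called \emph{$n$-distributive} when it has J\'onsson terms
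$t_0,\dots,t_n$, and \emph{$m$-modular} when it has Day terms
$u_0,\dots,u_m$. The equations are listed in Section~\ref{review}. Day
\cite[p.~172]{D} proved that $n$-distributive varieties are
$(2n-1)$-modular and asked whether this is the best bound. Fifty years
later Lipparini obtained the following answer.

\begin{theorem}[{Lipparini \cite[Theorem 1.2]{L}}]\label{main}
For every even $n>0$, some locally finite $n$-distributive variety fails to
be $(2n-2)$-modular.
\end{theorem}

Our main purpose is to give a short proof of Theorem~\ref{main}, in the
stronger form stated in \cite[Theorem 4.1(i)]{L}. The whole proof is
contained in Sections \ref{constr} and~\ref{even}. The only fact taken for
granted is that finitely many finite algebras generate a locally finite
variety.

\subsection*{The earlier proof and hints to the present one}
The only earlier proof we know of is the one in \cite{L}. It is a
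simultaneous induction on two statements, one about J\'onsson terms and one
about alvin terms. At each step the previous counterexample is multiplied
by three reducts of lattices or of Boolean algebras, a subalgebra with four
types of elements is singled out, and three congruences on it are shown to
violate a congruence identity. In \cite[Section 9]{L} Lipparini shows that
his counterexamples lie in varieties generated by two-element algebras, but
he remarks in his introduction that he sees no direct way of proving that
these varieties have the required property.

We provide such a direct way. Thus for $n$ even the varieties are
Lipparini's (see Remark~\ref{same}), and what is new is their description
and the argument. We arrange the generators in a row
$\mathbf T_1,\dots,\mathbf T_{n-1}$, where the operations of $\mathbf T_j$
compare a weighted sum with the threshold $j$. The key observation is that
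if a Day term takes the value $0$ in $\mathbf T_j$ at \emph{some} quadruple
$(0,b,c,1)$, then it takes the value $0$ in $\mathbf T_{j+1}$ at
\emph{every} such quadruple. This lets us carry the value $0$ along a
sequence of Day terms, starting from the first projection. If the sequence
is too short, the value $0$ reaches the last projection, which is absurd.
No congruence is computed, no algebra is built by recursion, and alvin
terms are not needed.

The key observation comes from the relation
$\{0,1\}^3\setminus\{(0,0,0)\}$. Relations of this shape are called
\emph{crosses} and are a familiar tool in the study of cube terms; see
Kearnes and Szendrei \cite{KS}. The first coordinate of our cross plays a
role similar to that of the third factor in \cite[Construction 3.2]{L}.

\subsection*{The case $n$ odd}
For odd $n\geq3$, every $n$-distributive variety is $(2n-2)$-modular. This
is implicit in \cite{LTT} and is stated in \cite[Lemma 4.2(b)]{L}.
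Lipparini \cite[Problem 10.4(a)--(c)]{L} asked whether $2n-3$ can be
reached, already for $n=3$. We are not aware of an earlier answer. A
variation on our method shows that it cannot.

\begin{theorem}\label{mainodd}
For every odd $n\geq 3$, some locally finite $n$-distributive variety fails
to be $(2n-3)$-modular.
\end{theorem}

Hence, for $n\geq2$, the least $m$ such that all $n$-distributive varieties
are $m$-modular is $2n-1$ for $n$ even and $2n-2$ for $n$ odd.

\subsection*{Plan of the paper}
Section~\ref{review} fixes the terminology. The algebras $\mathbf T_j$ are
introduced in Section~\ref{constr}, and Theorem~\ref{main} is proved in
Section~\ref{even}. The remaining sections are not needed for that proof.
Section~\ref{variants} treats alvin and directed terms, Section~\ref{odd}
contains the proof of Theorem~\ref{mainodd}, and Section~\ref{further}
compares our algebras with those of \cite{L}.

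\section{A review of J\'onsson and Day terms}\label{review}

We follow the terminology and the counting conventions of \cite{L}. For
general background see \cite{MMT}.

\begin{definition}
Ternary terms $t_0,\dots,t_n$ are \emph{J\'onsson terms} for an algebra or
a variety if the following equations hold there:
\begin{gather}
t_0(x,y,z)=x,\qquad t_n(x,y,z)=z,\qquad
t_h(x,y,x)=x\quad(0\leq h\leq n),\tag{B}\label{B}\\
\begin{aligned}
t_h(x,x,z)&=t_{h+1}(x,x,z)&&\text{for even $h<n$,}\\
t_h(x,z,z)&=t_{h+1}(x,z,z)&&\text{for odd $h<n$.}
\end{aligned}\tag{J}\label{J}
\end{gather}
Interchanging ``even'' and ``odd'' in \eqref{J} gives \emph{alvin terms}
\cite{MMT}. Replacing \eqref{J} with $t_h(x,z,z)=t_{h+1}(x,x,z)$, for all
$h<n$, gives \emph{directed J\'onsson terms} \cite{KKMM}. A variety with
such terms is, respectively, \emph{$n$-distributive}, \emph{$n$-alvin},
\emph{$n$-directed-distributive}.
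\end{definition}

\begin{definition}
Quaternary terms $u_0,\dots,u_m$ are \emph{Day terms} if
\begin{align}
u_k(x,y,y,x)&=x&&\text{for $0\leq k\leq m$,}\tag{D0}\label{D0}\\
u_0(x,y,z,w)&=x,\quad u_m(x,y,z,w)=w,\tag{D1}\label{D1}\\
u_k(x,x,w,w)&=u_{k+1}(x,x,w,w)&&\text{for even $k<m$,}\tag{D2}\label{D2}\\
u_k(x,y,y,w)&=u_{k+1}(x,y,y,w)&&\text{for odd $k<m$.}\tag{D3}\label{D3}
\end{align}
They are \emph{reversed Day terms} if, instead, the equation in \eqref{D2}
is required for odd $k$ and the one in \eqref{D3} for even $k$. A variety
with such terms is, respectively, \emph{$m$-modular},
\emph{$m$-reversed-modular}.
\end{definition}

\begin{remark}\label{shift}
An $m$-modular variety is $(m+1)$-reversed-modular: list $u_0$ twice.
\end{remark}

\section{The main construction}\label{constr}

\begin{construction}\label{T}
Fix $n\geq2$. For $y\in\{0,1\}$, put $\eps_h(y)=y$ if $h$ is odd and
$\eps_h(y)=1-y$ if $h$ is even. For $0<j<n$, let $\mathbf T_j$ be the
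algebra on $\{0,1\}$ whose operations $t_0,\dots,t_n$ are given by
\begin{equation}\label{def}
t_h(x,y,z)=0\quad\text{if and only if}\quad (n-h)x+hz+\eps_h(y)\leq j .
\end{equation}
The sum in \eqref{def} is computed in the integers and is called the
\emph{weight}. We write $u^j$ for the operation induced on $\mathbf T_j$ by
a term $u$.
\end{construction}

An operation on $\{0,1\}$ is \emph{monotone} if it preserves the order
$0<1$.

\begin{lemma}\label{basic}
Let $0<j<n$.
\begin{enumerate}[(i)]
\item $t_0,\dots,t_n$ are J\'onsson terms for $\mathbf T_j$.
\item The map $x\mapsto1-x$ is an isomorphism from $\mathbf T_j$ onto
$\mathbf T_{n-j}$.
\item If $n$ is even and $j$ is odd, then all term operations of
$\mathbf T_j$ are monotone.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In each equation of \eqref{B} the weight is $nv+\eps_h(y)$, where $v$
is the required value. This is at most $j$ exactly when $v=0$. In \eqref{J}
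we can now assume that $z=1-x$. The middle argument $y$ is $x$ for $h$ even
and $z$ for $h$ odd. In both cases $\eps_h(y)=z$ and $\eps_{h+1}(y)=x$, so
the two sides have the same weight $(n-h)x+(h+1)z$.

(ii) Complementing $x$, $y$ and $z$ turns the weight $s$ into $n+1-s$, and
$s\leq j$ if and only if $n+1-s>n-j$.

(iii) For $h$ odd, the weight is nondecreasing in each variable. For $h$
even, $(n-h)x+hz$ is even, hence different from $j$. Thus deleting
$\eps_h(y)$ from \eqref{def} does not change $t_h$, and what is left is
nondecreasing. So all the $t_h$ are monotone, and so are their
compositions.
\end{proof}

\begin{lemma}\label{cross}
If $j_1,j_2,j_3$ are positive integers with sum $n$, then
$\{0,1\}^3\setminus\{(0,0,0)\}$ is a subuniverse of
$\mathbf T_{j_1}\times\mathbf T_{j_2}\times\mathbf T_{j_3}$.
\end{lemma}

\begin{proof}
Suppose that $t_h(\mathbf x,\mathbf y,\mathbf z)=(0,0,0)$, while $x_p=1$
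and $z_q=1$ for some coordinates $p$, $q$. Since $t_h(1,y,1)=1$, we have
$p\neq q$. By \eqref{def}, $n-h\leq j_p$ and $h\leq j_q$. Hence
$n\leq j_p+j_q<n$, a contradiction.
\end{proof}

\begin{lemma}\label{step}
Let $0<j<n-1$ and let $u$ be a term such that $u(x,y,y,x)=x$ holds in
$\mathbf T_1$. If $u^j(0,b,c,1)=0$ for some $b,c$, then
$u^{j+1}(0,d,e,1)=0$ for all $d,e$.
\end{lemma}

\begin{proof}
If $u^{j+1}(0,d,e,1)=1$, then, using Lemma~\ref{basic}(ii) for the last
line,
\[
\begin{array}{l@{}cccc@{}l}
u^{1}(&0,&1,&1,&0&)=0,\\
u^{j}(&0,&b,&c,&1&)=0,\\
u^{n-j-1}(&1,&1-d,&1-e,&0&)=0.
\end{array}
\]
Each of the four columns of arguments contains a $1$. This contradicts
Lemma~\ref{cross}.
\end{proof}

\section{Day's bound is optimal for $n$ even}\label{even}

By Remark~\ref{shift}, the next theorem implies Theorem~\ref{main}.

\begin{theorem}\label{thmeven}
If $n\geq2$ is even, then the variety generated by
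$\mathbf T_1,\dots,\mathbf T_{n-1}$ is locally finite, $n$-distributive and
not $(2n-1)$-reversed-modular.
\end{theorem}

\begin{proof}
The variety is finitely generated, hence locally finite, and it is
$n$-distributive by Lemma~\ref{basic}(i). Suppose that it has reversed Day
terms $u_0,\dots,u_{2n-1}$. By \eqref{D0}, Lemma~\ref{step} applies to each
of them. We show that, for every odd $j<n$,
\begin{equation}\label{claim}
u^j_{2j-2}(0,1,1,1)=0 .
\end{equation}
For $j=1$ this follows from \eqref{D1}. Assume it for some odd $j<n$. The
reversed Day equations and Lemma~\ref{basic}(iii) give
\begin{equation}\label{chain}
\begin{aligned}
0&=u^j_{2j-2}(0,1,1,1)=u^j_{2j-1}(0,1,1,1)\\
 &\geq u^j_{2j-1}(0,0,1,1)=u^j_{2j}(0,0,1,1)\\
 &\geq u^j_{2j}(0,0,0,1)=u^j_{2j+1}(0,0,0,1).
\end{aligned}
\end{equation}
If $j<n-1$, then Lemma~\ref{step} and one more equation yield
\begin{equation}\label{next}
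0=u^{j+1}_{2j+1}(0,0,1,1)=u^{j+1}_{2j+2}(0,0,1,1).
\end{equation}
By parity $j+1<n-1$, so Lemma~\ref{step} applies again and gives
$u^{j+2}_{2j+2}(0,1,1,1)=0$. This is \eqref{claim} for $j+2$.

Thus \eqref{claim}, and with it \eqref{chain}, holds for $j=n-1$. But then
$u_{2n-1}^{n-1}(0,0,0,1)=0$, contrary to \eqref{D1}.
\end{proof}

\section{Optimal bounds for alvin and directed terms}\label{variants}

Two companion results, \cite[Theorems 4.1(ii) and 5.1(i)]{L}, are obtained
by changing the functions $\eps_h$.

\begin{theorem}[Lipparini]\label{thmvar}
Let $n\geq2$.
\begin{enumerate}[(i)]
\item If $n$ is even, then some locally finite $n$-alvin variety fails to
be $(2n-3)$-modular.
\item Some locally finite $n$-directed-distributive variety fails to be
$(2n-1)$-reversed-modular.
\end{enumerate}
\end{theorem}

\begin{proof}
The proofs of \eqref{B} and of Lemmas \ref{basic}(ii), \ref{cross} and
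\ref{step} only use that each $\eps_h(y)$ is either $y$ or $1-y$. In both
parts we take the variety generated by the modified algebras $\mathbf T_j$.

(i) Interchange ``even'' and ``odd'' in the definition of $\eps_h$. The
computation in Lemma~\ref{basic}(i) now gives alvin terms. The term
operations of $\mathbf T_j$ are monotone for $j$ even, since for $h$ odd
the number $(n-h)x+hz$ is $0$, $n$ or odd, hence different from $j$. Only
trivial varieties are $1$-modular, so let $n\geq4$.

Suppose that there are Day terms witnessing $(2n-3)$-modularity. Number
them $u_1,\dots,u_{2n-2}$, so that they are linked as reversed Day terms
are. We have $u^1_2(0,0,1,1)=u^1_1(0,0,1,1)=0$, so Lemma~\ref{step} gives
\eqref{claim} for $j=2$. The induction in the proof of
Theorem~\ref{thmeven} now runs over even $j$. For $j=n-2$, equation
\eqref{next} gives $u^{n-1}_{2n-2}(0,0,1,1)=0$, although $u_{2n-2}$ is the
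last projection.

(ii) Take $\eps_h(y)=y$ for all $h$. Then $t_h(x,z,z)$ and $t_{h+1}(x,x,z)$
have the same weight, and all term operations of every $\mathbf T_j$ are
monotone. Given reversed Day terms $u_0,\dots,u_{2n-1}$, equation
\eqref{claim} therefore implies \eqref{chain} for every $j<n$. If $j<n-1$,
then Lemma~\ref{step}, applied to $u_{2j}$, gives \eqref{claim} for $j+1$.
So \eqref{chain} holds for $j=n-1$, contrary to \eqref{D1}.
\end{proof}

\section{The optimal bound for $n$ odd}\label{odd}

In this section $n\geq3$ is odd and the $\mathbf T_j$ are as in
Construction~\ref{T}. Lemma~\ref{basic}(iii) is no longer available. To
make up for it, we insert a new algebra between $\mathbf T_j$ and
$\mathbf T_{j+1}$. It has a third element $*$, which can be read as
``unknown'', as in Kleene's three-valued logic.

\subsection*{Monotone operations in between}
Fix $j$ with $0<j<n-1$. Let $c_0$ be the odd member and $c_1$ the even
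member of $\{j,j+1\}$. For $0\leq h\leq n$, define operations $f_h$ and
$g_h$ on $\{0,1\}$ by
\begin{gather*}
f_h(x,y,z)=t_h^{c_x}(x,y,z),\\
g_h(x,y,z)=0\quad\text{if and only if}\quad(n-h)x+hz\leq j .
\end{gather*}
No $g_h$ depends on $y$. Since $1\leq j\leq n-2$, both $g_0$ and $g_1$ are
the first projection, and both $g_{n-1}$ and $g_n$ are the third
projection.

\begin{lemma}\label{between}
The operations $f_0,\dots,f_n$ satisfy \eqref{B} and \eqref{J}. If
$\varphi$ is $f_h$ or $g_h$, then $\varphi$ is monotone and
$t_h^j\geq\varphi\geq t_h^{j+1}$ pointwise.
\end{lemma}

\begin{proof}
In each equation of \eqref{B} and \eqref{J} all operations have the same
first argument $x$, so the equation is evaluated in $\mathbf T_{c_x}$,
where it holds. The inequalities and the monotonicity of $g_h$ are
immediate from \eqref{def} and the definitions.

Since $f_h(0,y,0)=0$ and $f_h(1,y,1)=1$, it remains to see that
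$f_h(0,y,1)$ and $f_h(1,y,0)$ are monotone in $y$. For $h$ odd this is
clear. For $h$ even, parity gives $h\neq c_0$ and $n-h\neq c_1$, so neither
of them depends on $y$.
\end{proof}

\subsection*{Adding an unknown value}

\begin{construction}\label{Bj}
Put $\chi(0)=\chi(1)=0$ and $\chi(*)=1$. Let $\mathbf B_j$ be the algebra
on $\{0,1,*\}$ with operations
\[
t_h(x,y,z)=
\begin{cases}
*&\text{if $t_h^1(\chi(x),\chi(y),\chi(z))=1$,}\\
f_h(x,y,z)&\text{if $x,y,z\in\{0,1\}$,}\\
g_h(x,y,z)&\text{otherwise.}
\end{cases}
\]
The first two cases are disjoint, since $t_h^1(0,0,0)=0$. In the third case
we have $(n-h)\chi(x)+h\chi(z)\leq1$, so $x=*$ forces $h\geq n-1$, and
$z=*$ forces $h\leq1$. Hence $*$ occurs only at places on which $g_h$ does
not depend, and $g_h(x,y,z)$ is a well-defined element of $\{0,1\}$. By
construction, $\chi$ is a homomorphism from $\mathbf B_j$ to $\mathbf T_1$.
\end{construction}

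\begin{lemma}\label{lemB}
Let $0<j<n-1$.
\begin{enumerate}[(i)]
\item $t_0,\dots,t_n$ are J\'onsson terms for $\mathbf B_j$.
\item If $u(x,y,y,x)=x$ holds in $\mathbf T_1$, then
$u^{\mathbf B_j}(0,*,*,1)\in\{0,1\}$ and
\[
u^j(0,0,1,1)\geq u^{\mathbf B_j}(0,*,*,1)\geq u^{j+1}(0,0,1,1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $t_0^1$, $f_0$ and $g_0$ are the first projection, so is $t_0$ in
$\mathbf B_j$. Likewise $t_n$ is the third projection. The other equations
have only two variables. In each of the three cases $t_h(x,y,z)\in\{x,z\}$,
so all two-element subsets are subuniverses, and it is enough to check the
equations in them. For $\{0,1\}$ use Lemma~\ref{between}. The subalgebras
on $\{0,*\}$ and $\{1,*\}$ are mapped isomorphically onto $\mathbf T_1$ by
$\chi$.

(ii) The first assertion holds because $\chi$ maps
$u^{\mathbf B_j}(0,*,*,1)$ to $u^1(0,1,1,0)=0$. We claim that
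\[
Q=\{(p,b,q)\mid b=*\ \text{ or }\ p\geq b\geq q\}
\]
is a subuniverse of $\mathbf T_j\times\mathbf B_j\times\mathbf T_{j+1}$.
Let $(p_i,b_i,q_i)\in Q$ for $i=1,2,3$, and suppose that
$b=t_h(b_1,b_2,b_3)\neq*$. Then $b=\varphi(b_1,b_2,b_3)$, where $\varphi$
is $f_h$ or $g_h$, and $p_i\geq b_i\geq q_i$ at every place $i$ on which
$\varphi$ depends. By Lemma~\ref{between},
\[
t_h^j(p_1,p_2,p_3)\geq\varphi(p_1,p_2,p_3)\geq b\geq
\varphi(q_1,q_2,q_3)\geq t_h^{j+1}(q_1,q_2,q_3).
\]
This proves the claim. Now apply $u$ to the elements $(0,0,0)$, $(0,*,0)$,
$(1,*,1)$ and $(1,1,1)$ of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainodd}]
The algebras $\mathbf T_1,\dots,\mathbf T_{n-1}$ and
$\mathbf B_1,\dots,\mathbf B_{n-2}$ generate a locally finite variety,
which is $n$-distributive by Lemmas \ref{basic}(i) and \ref{lemB}(i).
Suppose that it has Day terms $u_0,\dots,u_{2n-3}$, and put
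$a_j=u^j_{2j-1}(0,0,1,1)$ for $0<j<n$. By \eqref{D1} and \eqref{D2},
$a_1=0$ and $a_{n-1}=1$. On the other hand, Lemma~\ref{lemB}(ii),
\eqref{D3} and \eqref{D2} give, for $0<j<n-1$,
\[
a_j\geq u_{2j-1}^{\mathbf B_j}(0,*,*,1)=u_{2j}^{\mathbf B_j}(0,*,*,1)
\geq u_{2j}^{j+1}(0,0,1,1)=a_{j+1},
\]
a contradiction.
\end{proof}

\section{Further remarks}\label{further}

\begin{remark}\label{same}
Let $n$ be even and $0<j<n/2$. Working out \eqref{def} in
$\mathbf T_{n-j}$, we find that $t_h$ is $x$ for $h<j$, is $x\wedge z$ for
$j<h<n-j$, and is $z$ for $h>n-j$, while
\[
t_j(x,y,z)=x\wedge(\eps_j(y)\vee z),\qquad
t_{n-j}(x,y,z)=z\wedge(\eps_j(y)\vee x).
\]
In $\mathbf T_{n/2}$ the only operation which is not a projection is
$t_{n/2}$, the majority of $x$, $\eps_{n/2}(y)$ and $z$. So, apart from the
listing of $t_0$ and $t_n$, for $j\leq n/2$ the algebra $\mathbf T_{n-j}$
is the algebra $\mathbf C^{j,n}$ ($j$ odd) or $\mathbf 2^{j,n}$ ($j$ even)
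of \cite[Definitions 9.1 and 9.2]{L}. By Lemma~\ref{basic}(ii), the variety
in Theorem~\ref{thmeven} is Lipparini's $\mathcal V_n^a$. In the same way,
the varieties in Theorem~\ref{thmvar} are his $\mathcal V_n^b$ and
$\mathcal V_n^c$.
\end{remark}

In Section~\ref{odd}, by contrast, we used three-element generators. This
suggests the following instance of a question in \cite[Remark 10.6]{L}.

\begin{problem}
Can the variety in Theorem~\ref{mainodd} be chosen to be generated by
two-element algebras?
\end{problem}

\end{document}
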